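# A short proof of the Dykema–Haagerup theorem on the quasinilpotent DT-operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dykema and Haagerup recovered the diagonal $D$ of the quasinilpotent DT-operator $T$ as the limit of $F(S_k)$, where $S_k=k(T^{*k}T^k)^{1/k}$ and $F$ is the distribution function of $T^*T$. They deduced that $T$ generates $L(\mathbb F_2)$ and has a continuum of hyperinvariant subspaces. We give a short proof that starts from the definition of $T$ and rests on one factorization of formal power series. One coefficient of this factorization is Śniady's moment formula, which the original proof takes as an input. The next coefficient gives the explicit bound $\|F(S_k)-D\|_2\le k^{-1/2}$.

## 1. Introduction

### The theorem

Let $M\subseteq B(\mathcal H)$ be a von Neumann algebra with a faithful normal tracial state $\tau$. Assume that $M$ is generated by a self-adjoint element $D$, uniformly distributed on $[0,1]$, and a standard semicircular element $X$ free from $D$. Thus $M\cong L(\mathbb F_2)$.

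For $N$ a power of $2$, put $e_i=1_{((i-1)/N,\,i/N]}(D)$ for $1\le i\le N$. The quasinilpotent DT-operator is the norm limit [DH1, §4]
$$
T=\lim_{N\to\infty}T_N,\qquad T_N=\sum_{i<j}e_iXe_j .
$$
Put $P_t=1_{[0,t]}(D)$ and $\mathcal H_t=P_t\mathcal H$. The definition gives $TP_t=P_tTP_t$. It also gives $T+T^*=X$, because $\|\sum_ie_iXe_i\|_2^2=1/N$.

Let $\mu$ be the measure on $[0,e]$ whose density $\varphi$ is given by
$$
\varphi\Big(\frac{\sin\theta}{\theta}\,e^{\theta\cot\theta}\Big)=\frac1\pi\sin\theta\;e^{-\theta\cot\theta},\qquad 0<\theta<\pi,
$$
and let $F(y)=\mu([0,y])$. We need only that $\mu$ is an atomless probability measure with support $[0,e]$ and moments
$$
\int y^n\,d\mu(y)=\frac{n^n}{(n+1)!}\qquad(n\ge1). \tag{1}
$$
These facts are in [DH1, §8], and the appendix verifies them.

**Theorem.** *Let $S_k=k(T^{*k}T^k)^{1/k}$ for $k\ge1$.*

**(a)** *$S_k$ has distribution $\mu$. In particular, its spectrum is $[0,e]$.*

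**(b)** *$\|F(S_k)-D\|_2\le k^{-1/2}$. Hence $D\in W^*(T)$ and $W^*(T)=M\cong L(\mathbb F_2)$.*

**(c)** *For every $\xi\in\mathcal H$,*
$$
\lim_{k\to\infty}\frac ke\,\|T^k\xi\|^{2/k}=\min\{t\in[0,1]:\xi\in\mathcal H_t\}.
$$
*Hence $\mathcal H_t=\{\xi:\limsup_k\frac ke\|T^k\xi\|^{2/k}\le t\}$ for $0\le t\le1$. For $0<t<1$, this is a nontrivial closed hyperinvariant subspace of $T$, affiliated with $W^*(T)$.*

### Previous work

The theorem is due to Dykema and Haagerup [DH2, Theorems 2.2 and 2.9, arXiv numbering]. They state (b) without a rate and (c) in its $\limsup$ form.

Their proof starts from Śniady's recursion [S1] for the conditional expectations of $(T^{*k}T^k)^n$ onto $W^*(D)$. Śniady had used this recursion to prove the formula
$$
\tau\big((T^{*k}T^k)^n\big)=\frac{n^{nk}}{(nk+1)!}, \tag{2}
$$
conjectured in [DH1]. Dykema and Haagerup solve the recursion with Lambert's $W$-function and obtain the joint density of $D$ and $S_k$ by Stieltjes inversion. They then find its conditional mean and variance by residues and pass to the limit by contour integration. Part (c) takes a further iteration.

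Śniady's results have other proofs. Aagaard and Haagerup [AH] use the $R$-transform with amalgamation over $2k\times2k$ matrices, and Śniady [S2] gives a bijective proof of (2). Dykema [D] adapts a method of Foiaş, Jung, Ko and Pearcy [FJKP] to prove that a nontrivial hyperinvariant subspace exists for a class of operators containing $T$. That result does not give the convergence in (b). The general theorem of Haagerup and Schultz [HS] gives no nontrivial subspace for a quasinilpotent operator. I know of no earlier proof of the full theorem other than that of [DH2].

### What is new

The proof below does not assume Śniady's results. It uses no Lambert function, Stieltjes inversion, joint density or asymptotic evaluation of integrals. It has three steps.

1. The free Wick formula and a short induction give a factorization of $1-z\lambda^{-k}e^\lambda$.
2. The coefficients of $\lambda$ and $\lambda^2$ in its logarithm give (2) and a formula for $\tau(D(T^{*k}T^k)^n)$.
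3. Dropping two nonnegative terms from the second formula gives (b).

Part (c) then follows by a single rescaling. The rate in (b) and the existence of the limit in (c) are not stated in [DH2].

Several of the tools are borrowed. Lemma 2 is a Dyson equation, of the kind that underlies [AH]. The induction in Proposition 3 is a Lax-pair computation in the spirit of Ablowitz and Ladik [AL]. Krajenbrink and Le Doussal [KL] reduce a related semi-discrete boundary value problem to a scalar factorization in this way. Separating positive and negative powers by a logarithm is the classical Wiener–Hopf device, familiar from Spitzer's identity. Rescaling a corner of $T$ is an idea from [DH2, §7].

## 2. The Wick recursion

Identify $W^*(D)$ with $L^\infty[0,1]$, so that $D$ is the coordinate function $x$. Let $E:M\to L^\infty[0,1]$ be the trace-preserving conditional expectation.

The only input from free probability is the free Wick formula: for $b_1,\dots,b_n\in W^*(D)$,
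$$
E(Xb_1Xb_2\cdots Xb_n)=\sum_{m=2}^n\tau(b_1X\cdots Xb_{m-1})\,E(b_mX\cdots Xb_n). \tag{3}
$$
After multiplying on the right by an element of $W^*(D)$ and applying $\tau$, this is the moment–cumulant formula [NS, Lecture 11]. Indeed, the only nonzero free cumulant involving $X$ is $\kappa_2(X,X)=1$.

**Lemma 1.** *For every word $w$ in the letters $T,T^*$,*
$$
E(Tw)=\sum_{w=w_1T^*w_2}\Big(\int_x^1Ew_1\Big)Ew_2,\qquad
E(T^*w)=\sum_{w=w_1Tw_2}\Big(\int_0^xEw_1\Big)Ew_2, \tag{4}
$$
*where the sums run over the occurrences of the indicated letter. For $0<a\le1$, the same formulas hold when $(M,\tau,D,T)$ is replaced by the rescaled corner*
$$
(P_aMP_a,\ a^{-1}\tau,\ a^{-1}DP_a,\ a^{-1/2}TP_a).
$$

*Proof.* Replace $T$ by $T_N$ throughout and apply (3) to $E(T_Nw)$. A letter $\sum e_lXe_m$ of $w$, standing between $w_1$ and $w_2$, contributes
$$
\sum_{i<j}\ \sum_{l,m}\tau(e_jw_1e_l)\,e_ie_m\,Ew_2 .
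$$
Only terms with $(l,m)=(j,i)$ survive, and these are present exactly when the letter is $T_N^*$. The contribution is then $\sum_{i<j}\tau(e_jw_1)e_i\,Ew_2$. The step function $\sum_{i<j}\tau(e_jw_1)e_i$ differs from $\int_x^1Ew_1$ by at most $\|w_1\|/N$. Letting $N\to\infty$ gives the first formula. The second follows in the same way, with $i>j$.

For the corner, replace each $e_i$ by $e_iP_a$. This gives (4) for $TP_a$ on $[0,a]$, with $\int_x^a$ in place of $\int_x^1$. Rescaling $[0,a]$ to $[0,1]$ produces a factor $a$, which is cancelled by the normalization of the two paired letters. ∎

Call a word *balanced* if it contains $T$ and $T^*$ equally often. Induction on length in (4) shows two things:

- $Ew=0$ unless $w$ is balanced.
- $Ew$ is a real polynomial in $x$, so that $E(w^*)=Ew$.

## 3. The factorization

Fix $k\ge1$ and put $A=T^k$ and $B=A^*A$. All series in $z$ are formal, all operations on them act coefficientwise, and a prime denotes $d/dx$. Let
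$$
R=\sum_{n\ge0}z^n(A^*A)^n,\qquad \widetilde R=\sum_{n\ge0}z^n(AA^*)^n,
$$
so that $RA^*=A^*\widetilde R$. For $0\le j\le k$ define
$$
u_j=E(T^jRT^{*j}),\qquad v_j=zE(T^{*(k-j)}\widetilde RT^{k-j}),\qquad r_j=zE(T^jRA^*T^{k-j}),
$$
and put $h_j=1+r_j$. The series we want to understand is $r_0=\sum_{n\ge1}z^nE(B^n)$. Finally, set
$$
U_0=1,\quad U_j=\int_x^1u_{j-1}\ \ (j\ge1),\qquad\quad V_k=z,\quad V_j=\int_0^xv_{j+1}\ \ (j<k).
$$

**Lemma 2.** *For $0\le j\le k$,*
$$
u_j=h_jU_j,\qquad v_j=h_jV_j,\qquad r_j=U_jv_j. \tag{5}
$$
*Consequently*
$$
h_j(1-U_jV_j)=1\quad(j\le k),\qquad U_{j+1}'=-h_jU_j,\quad V_j'=h_{j+1}V_{j+1}\quad(j<k). \tag{6}
$$

*Proof.* The boundary cases $u_0=1+r_0$, $r_0=v_0$ and $v_k=z(1+r_k)$ follow from
$$
R=1+zRA^*A,\qquad RA^*=A^*\widetilde R,\qquad \widetilde R=1+zARA^*.
$$

In all other cases we apply (4) to the first letter. Write $\otimes$ for the position of a deleted letter. Summing over all possible deletions gives
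$$
\begin{aligned}
\text{one }T^*\text{ from }R:&\qquad z\textstyle\sum_{i=0}^{k-1}RT^{*i}\otimes T^{*(k-1-i)}AR,\\
\text{one }T^*\text{ from }RA^*:&\qquad \textstyle\sum_{i=0}^{k-1}RT^{*i}\otimes T^{*(k-1-i)}\widetilde R,\\
\text{one }T\text{ from }\widetilde R:&\qquad z\textstyle\sum_{i=0}^{k-1}\widetilde RT^{i}\otimes T^{k-1-i}RA^*.
\end{aligned}
$$
The word $w_1$ in (4) must be balanced, so only one value of $i$ contributes.

For $u_j$ and $r_j$ with $j\ge1$, balance forces $w_1=T^{j-1}RT^{*(j-1)}$, which gives the factor $U_j$.

- In $u_j$, the deleted letter is either the last letter, with $w_2=1$, or lies in $R$, with $w_2=zT^{*(k-j)}ART^{*j}$. Since $E(w^*)=Ew$, we get $u_j=U_j(1+r_j)$.
- In $r_j$, the deleted letter lies in $RA^*$, and $w_2=zT^{*(k-j)}\widetilde RT^{k-j}$. So $r_j=U_jv_j$.

For $v_j$ with $j<k$, balance forces $w_1=zT^{*(k-j-1)}\widetilde RT^{k-j-1}$, which gives the factor $V_j$. The deleted letter is either the last letter, with $w_2=1$, or lies in $\widetilde R$, with $w_2=zT^jRA^*T^{k-j}$. So $v_j=V_j(1+r_j)$.

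This proves (5). Then (6) follows from $h_j-1=U_jv_j=h_jU_jV_j$, together with $U_{j+1}'=-u_j$ and $V_j'=v_{j+1}$. ∎

We do not need to solve the system (6). It is enough to compare its two endpoints.

**Proposition 3.** *For every $\lambda\in\mathbb C\setminus\{0\}$,*
$$
1-z\lambda^{-k}e^{\lambda}=\Big(1-\lambda\int_0^1e^{\lambda(1-x)}r_0(x)\,dx\Big)\Big(1-\sum_{j=0}^kV_j(1)\lambda^{-j}\Big). \tag{7}
$$

*Proof.* Put
$$
p_0(x)=-\lambda\int_0^xe^{\lambda(x-y)}r_0(y)\,dy,\qquad q_0=1+p_0,
$$
and define $p_1,\dots,p_{k+1}$ and $q_1,\dots,q_k$ by
$$
p_{j+1}=p_j-V_jq_j,\qquad q_{j+1}=\lambda^{-1}q_j+U_{j+1}p_{j+1}.
$$
We claim that
$$
p_j'=\lambda h_jp_{j+1},\qquad q_j'=U_jp_j'\qquad(0\le j\le k). \tag{8}
$$

For $j=0$, Lemma 2 gives $h_0p_1=h_0(1-V_0)p_0-h_0V_0=p_0-r_0$. Since $p_0'=q_0'=\lambda(p_0-r_0)$, the claim holds.

Suppose (8) holds for some $j\le k$. Then, by (6),
$$
p_{j+1}'=(1-U_jV_j)p_j'-V_j'q_j=\lambda p_{j+1}-V_j'q_j. \tag{9}
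$$
If $j<k$, then (6) and (9) give
$$
\lambda h_{j+1}p_{j+2}=\lambda h_{j+1}(1-U_{j+1}V_{j+1})p_{j+1}-h_{j+1}V_{j+1}q_j=p_{j+1}',
$$
$$
q_{j+1}'=h_jU_jp_{j+1}+U_{j+1}'p_{j+1}+U_{j+1}p_{j+1}'=U_{j+1}p_{j+1}'.
$$
This proves (8) by induction.

Since $V_k=z$ is constant, (9) with $j=k$ reads $p_{k+1}'=\lambda p_{k+1}$. Therefore
$$
p_{k+1}(1)=e^\lambda p_{k+1}(0).
$$

At $x=0$ we have $V_j=0$ for $j<k$. Hence $p_j(0)=0$ and $q_j(0)=\lambda^{-j}$ for $j\le k$, and so
$$
p_{k+1}(0)=-z\lambda^{-k}.
$$
At $x=1$ we have $U_j=0$ for $j\ge1$. Hence $q_j(1)=\lambda^{-j}q_0(1)$, and so
$$
1+p_{k+1}(1)=q_0(1)\Big(1-\sum_{j=0}^kV_j(1)\lambda^{-j}\Big).
$$
The last three displays give (7). ∎

**Corollary 4.** *Let $m_n=\tau(B^n)$ and $d_n=\tau(DB^n)$. For $n\ge0$, with the convention $0^0=1$,*
$$
m_n=\frac{n^{nk}}{(nk+1)!},\qquad d_n=\frac12\sum_{i=0}^nm_im_{n-i}-\frac{n}{nk+2}\,m_n. \tag{10}
$$

*Proof.* The case $n=0$ is clear. Both factors in (7) equal $1$ at $z=0$, so we may take $-\log$ as formal series in $z$. The left side becomes
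$$
\sum_{n\ge1}\frac{z^n}{n}\lambda^{-nk}e^{n\lambda}.
$$
The logarithm of the second factor contains no positive powers of $\lambda$. The first factor is $1-\alpha\lambda-\beta\lambda^2-\cdots$, where
$$
\alpha=\int_0^1r_0\,dx=\sum_{n\ge1}m_nz^n,\qquad \beta=\int_0^1(1-x)r_0\,dx=\sum_{n\ge1}(m_n-d_n)z^n .
$$
Its negative logarithm is $\alpha\lambda+(\beta+\frac12\alpha^2)\lambda^2+\cdots$.

Comparing coefficients of $z^n\lambda$ gives the formula for $m_n$. Comparing coefficients of $z^n\lambda^2$ gives
$$
m_n-d_n+\frac12\sum_{i=1}^{n-1}m_im_{n-i}=\frac{n^{nk+1}}{(nk+2)!}=\frac{n}{nk+2}\,m_n,
$$
which is the formula for $d_n$. ∎

## 4. Proof of the theorem

### Part (a)

By (10) and (1),
$$
\tau(S_k^{nk})=k^{nk}m_n=\frac{(nk)^{nk}}{(nk+1)!}=\int y^{nk}\,d\mu(y)\qquad(n\ge0).
$$
Polynomials in $y^k$ are dense in $C[0,L]$ for every $L>0$, so $S_k$ has distribution $\mu$. Since $\tau$ is faithful, the spectrum of $S_k$ is $\operatorname{supp}\mu=[0,e]$.

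### Part (b)

Let $\nu$ be the distribution of $B$. By (a), it is atomless and has support $I=[0,(e/k)^k]$. For every real polynomial $f$,
$$
\tau(Df(B))=\frac12\iint\frac{sf(s)-tf(t)}{s-t}\,d\nu(s)\,d\nu(t)-\frac1k\tau(f(B))+\frac2k\int_0^1y\,\tau(f(y^kB))\,dy. \tag{11}
$$
Indeed, both sides are linear in $f$. For $f(s)=s^n$ the identity is the second formula in (10), because $\frac n{nk+2}=\frac1k-\frac2{k(nk+2)}$.

Suppose that $f$ is nonnegative and nondecreasing on $I$. Then the last term of (11) is nonnegative. Moreover, for $s>t$ in $I$ we have $sf(s)-tf(t)\ge(s-t)f(s)$. Therefore
$$
\tau(Df(B))\ \ge\ \frac12\iint\max\{f(s),f(t)\}\,d\nu(s)\,d\nu(t)-\frac1k\tau(f(B)). \tag{12}
$$
Every continuous, nonnegative, nondecreasing function on $I$ is the uniform limit of its Bernstein polynomials, which are also nonnegative and nondecreasing. So (12) holds for all such functions.

Take $f(s)=F(ks^{1/k})$. By (a), $f(B)=F(S_k)$ is uniformly distributed on $[0,1]$. The maximum of two independent uniform variables has mean $\frac23$, so (12) gives
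$$
\tau(DF(S_k))\ge\frac13-\frac1{2k}.
$$
Hence
$$
\|F(S_k)-D\|_2^2=\frac13+\frac13-2\tau(DF(S_k))\le\frac1k .
$$

On bounded subsets of $M$, convergence in $\|\cdot\|_2$ implies strong convergence. Thus $F(S_k)\to D$ strongly, and $D\in W^*(T)$. Since also $X=T+T^*\in W^*(T)$, we have $W^*(T)=M$.

### Part (c)

The case $\xi=0$ is trivial, so let $\|\xi\|=1$. The map $t\mapsto P_t$ is strongly continuous and $P_0=0$. Hence $a=\min\{t:\xi\in\mathcal H_t\}$ exists and is positive.

The proofs of (a) and of the convergence $F(S_k)\to D$ used no property of $T$ other than (4). By Lemma 1, they apply to the rescaled corner acting on $\mathcal H_a$. Passing to this corner divides both $\|T^k\xi\|^{2/k}$ and the minimum by $a$. So we may assume $a=1$.

Fix $0<y<e$ and let $g(x)=\max\{x-F(y),0\}$. The kernel of $g(D)$ is $\mathcal H_{F(y)}$, and $F(y)<1$, so $g(D)\xi\ne0$. Functional calculus gives
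$$
y^k\,g(F(S_k))^2\le S_k^k\le e^k .
$$
Since $\langle S_k^k\xi,\xi\rangle=k^k\|T^k\xi\|^2$, it follows that
$$
y\,\|g(F(S_k))\xi\|^{2/k}\le k\,\|T^k\xi\|^{2/k}\le e .
$$
By strong convergence, $g(F(S_k))\xi\to g(D)\xi\neq0$, so the left side tends to $y$. Letting $y\uparrow e$ shows that $\frac ke\|T^k\xi\|^{2/k}\to1$. This proves the limit formula, and with it the description of $\mathcal H_t$.

If $C\in B(\mathcal H)$ commutes with $T$, then $\|T^kC\xi\|\le\|C\|\,\|T^k\xi\|$. Hence $C\mathcal H_t\subseteq\mathcal H_t$. Finally, $P_t\in W^*(T)$ by (b), and $\mathcal H_t$ is nontrivial for $0<t<1$ because $\tau(P_t)=t$. ∎

**Remark.** The consequences for other DT-operators follow exactly as in [DH2]. Those with one-point spectrum are scalar translates of nonzero multiples of $T$, so they have the same hyperinvariant subspaces. An arbitrary DT-operator can be realized as $Z=b+cT$ with $b\in W^*(D)$, $c>0$ and $T\in W^*(Z)$ [DH1, Theorem 4.4 and Lemma 6.2]. Part (b) then gives $W^*(Z)\cong L(\mathbb F_2)$.

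## Appendix. The measure $\mu$

Put $\gamma(\theta)=\frac{\sin\theta}{\theta}e^{\theta\cot\theta}$ and $\psi(\theta)=\frac{\sin^2\theta}{\theta}$, so that $\varphi\circ\gamma=\psi/(\pi\gamma)$. Differentiating in $\theta$ gives
$$
\frac{\psi\gamma'}{\gamma}=\psi'-1=-\Big|e^{i\theta}-\frac{\sin\theta}{\theta}\Big|^2<0\qquad(0<\theta<\pi).
$$
Thus $\gamma$ decreases from $e$ to $0$, and $\varphi$ is well defined and positive on $(0,e)$. Since $\psi$ vanishes at $0$ and $\pi$, the total mass of $\mu$ is $\frac1\pi\int_0^\pi(1-\psi')\,d\theta=1$.

For the moments, use the classical Hankel contour $\lambda=\theta\cot\theta+i\theta$, $-\pi<\theta<\pi$. It runs counterclockwise around $0$, from $-\infty-i\pi$ to $-\infty+i\pi$. On it, $e^\lambda/\lambda=\gamma(\theta)$ and $\operatorname{Im}(-1/\lambda)=\psi(\theta)$.

Let $n\ge1$ and close the contour far to the left, where the integrand below is exponentially small. The residue theorem, the identity $\lambda^{-2}d\lambda=d(-1/\lambda)$ and an integration by parts give
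$$
\frac{n^{n+1}}{(n+1)!}=\frac1{2\pi i}\int\frac{e^{n\lambda}}{\lambda^{n+2}}\,d\lambda
=\frac1\pi\int_0^\pi\gamma^n\psi'\,d\theta
=-\frac n\pi\int_0^\pi\gamma^{n-1}\gamma'\psi\,d\theta
=n\int y^n\,d\mu(y).
$$
This is (1).

## References

[AH] L. Aagaard and U. Haagerup, *Moment formulas for the quasi-nilpotent DT-operator*, Internat. J. Math. 15 (2004), 581–628. arXiv:math/0406170.

[AL] M. J. Ablowitz and J. F. Ladik, *Nonlinear differential-difference equations*, J. Math. Phys. 16 (1975), 598–603.

[D] K. Dykema, *Hyperinvariant subspaces for some B-circular operators*, with an appendix by G. Tucci, Math. Ann. 333 (2005), 485–523. arXiv:math/0403184.

[DH1] K. Dykema and U. Haagerup, *DT-operators and decomposability of Voiculescu's circular operator*, Amer. J. Math. 126 (2004), 121–189. arXiv:math/0205077.

[DH2] K. Dykema and U. Haagerup, *Invariant subspaces of the quasinilpotent DT-operator*, J. Funct. Anal. 209 (2004), 332–366. arXiv:math/0301112.

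[FJKP] C. Foiaş, I. B. Jung, E. Ko and C. Pearcy, *On quasinilpotent operators. III*, J. Operator Theory 54 (2005), 401–414.

[HS] U. Haagerup and H. Schultz, *Invariant subspaces for operators in a general II$_1$-factor*, Publ. Math. IHÉS 109 (2009), 19–111. arXiv:math/0611256.

[KL] A. Krajenbrink and P. Le Doussal, *The weak noise theory of the O'Connell–Yor polymer as an integrable discretisation of the nonlinear Schrödinger equation*, arXiv:2307.01172.

[NS] A. Nica and R. Speicher, *Lectures on the Combinatorics of Free Probability*, Cambridge University Press, 2006.

[S1] P. Śniady, *Multinomial identities arising from free probability theory*, J. Combin. Theory Ser. A 101 (2003), 1–19. arXiv:math/0202077.

[S2] P. Śniady, *Generalized Cauchy identities, trees and multidimensional Brownian motions. Part I: bijective proof of generalized Cauchy identities*, arXiv:math/0412043.
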